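\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{A short proof that $\#_2(S^2\times S^2)$ is unrecognizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that no algorithm decides whether a given 4-manifold is PL homeomorphic to the connected sum of 7 copies of $S^2\times S^2$. The proof starts from an arbitrary finitely presented group with unsolvable word problem, and works with 7 replaced by any $k\ge 2$. It also shows that the TOP and PL unknotting problems for surfaces in these manifolds are unsolvable.
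\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with recognizing 4-manifolds and, as an application, with recognizing unknotted surfaces in them.

Let CAT stand for TOP or PL. The CAT \emph{recognition problem} for a manifold $M$ asks for an algorithm that decides whether a given triangulated closed PL manifold is CAT homeomorphic to $M$. Novikov [N] and Boone [B] proved that some finitely presented group has unsolvable word problem. Adjan [A] and Rabin [R] deduced that the triviality of a finitely presented group is undecidable, and Markov [M] deduced in turn that the recognition problem for $\#_k(S^2\times S^2)$ is unsolvable for some $k$.

The value $k=14$ was obtained in [St] and [CL], and $k=12$ by Gordon [G1]. Tancer [T] reached $k=9$ in TOP. Kegel, Li and Ren [KLR] reached $k=7$ in TOP and $k=9$ in PL, and Gordon [G2] then reached $k=7$ in PL. For $k=2$, Burke [Bu] showed that the PL problem is PSPACE-hard.

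The proof in [G2] is the last of four steps. It uses a 9-relator group with unsolvable word problem from [KLR], which is built from Borisov's 12-relator group [Bo], which encodes Matiyasevich's 3-relation semigroup [Ma]. We use none of these examples. Any group with unsolvable word problem will serve, however many relators it has, and the bound improves.

\begin{theorem}\label{thm:rec}
For every $k\ge 2$, and in particular for $k=7$, the PL and TOP recognition problems for $\#_k(S^2\times S^2)$ are unsolvable.
\end{theorem}

\begin{question}
Is the CAT recognition problem solvable for $S^2\times S^2$, or for $S^4$?
\end{question}

The idea is to write the relators of the given group in different, pairwise commuting, copies of its generators, and to multiply them together. If the product is central then so is each factor, and this is enough to transmit the unsolvability of the word problem. All the commutation relations needed are conjugates of a single one. On the way to Theorem \ref{thm:rec} we therefore obtain the following.

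\begin{theorem}\label{thm:four}
There is a 3-generator 4-relator group with unsolvable word problem.
\end{theorem}

Using a highly transitive action to deduce many commutation relations from one is a known device; see the presentations of finite simple groups in [GKKL] and of wreath products in [C]. The homomorphism in Proposition \ref{prop:nontriv} is modelled on the wreath product embedding of B.~H. Neumann and H. Neumann [NN]. The remaining steps follow the plan of Adjan, Rabin and Markov, with Andrews--Curtis moves controlling the PL type as in [G2] and [Bu]. In place of the usual amalgamation over a free group we amalgamate with the trefoil group over $\Z^2$.

We turn to surfaces. The next theorem was proved in [G2] for $k=7$.

\begin{theorem}\label{thm:unknot}
For every $k\ge2$, the PL and TOP unknotting problems for surfaces of any fixed homeomorphism type in $\#_k(S^2\times S^2)$ are unsolvable.
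\end{theorem}

Apart from the Novikov--Boone theorem, we quote only textbook material: the normal form theorems for amalgamated products and HNN extensions [LS, Chapter IV], and regular neighborhoods, general position and handle cancellation [RS]. In the dimensions that occur here, PL and smooth handle theory are interchangeable.

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$, and $\nc{\ }$ denotes normal closure. A relation $U=U'$ is identified with the relator $UU'^{-1}$.

\section{PL unrecognizability of $\#_k(S^2\times S^2)$}

Let $P=(z_1,\dots,z_m : R_1,\dots,R_n)$ be a finite presentation. Let $V$ be the boundary connected sum of $m$ copies of $S^1\times D^4$, so that $\pi_1(\partial V)\cong\pi_1(V)$ is free on $z_1,\dots,z_m$. A \emph{thickening} of $P$ is a PL 5-manifold $W$ that embeds in $\R^5$ and is obtained from $V$ by attaching 2-handles along disjoint circles representing $R_1,\dots,R_n$. The dual handles have index at least 3, so $\pi_1(\partial W)\cong\pi_1(W)$ is the group presented by $P$.

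A triangulated thickening $W(P)$ can be computed from $P$. Triangulate the presentation 2-complex, embed it linearly in $\R^5$ with rational vertices in general position, and take a second derived neighborhood. The neighborhood of the wedge of circles is $V$, and the 2-cells supply the 2-handles.

A \emph{replacement} changes one relator $R_j$ into a word that equals $R_j^{\pm1}$ in the group presented by the other relators. Replacements are composites of Andrews--Curtis moves, and the following lemma is standard; compare [AC].

\begin{lemma}\label{lem:thick}
Suppose that replacements transform $P$ into $(z_1,\dots,z_m : z_1,\dots,z_l,1,\dots,1)$, with $k$ trivial relators. If $W$ is a thickening of $P$, then $\partial W$ is PL homeomorphic to the connected sum of $m-l$ copies of $S^1\times S^3$ and $k$ copies of $S^2\times S^2$.
\end{lemma}

\begin{proof}
Recall that homotopic links in a 4-manifold are ambient isotopic. Suppose $R_j$ is replaced by $R_j'$, and let $W_j$ be the union of $V$ and the other 2-handles. Choose a circle in $\partial V$ that represents $R_j'$ and misses those handles. Up to orientation it is homotopic in $\partial W_j$, hence isotopic, to the $j$th attaching circle. So $W$ is also a thickening of the new presentation.

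Thus $W$ is a thickening of the final presentation. After an isotopy in $\partial V$, the first $l$ 2-handles cancel $l$ of the 1-handles, and the others are attached along an unlink in a ball. Hence $W$ is a boundary connected sum of $m-l$ copies of $S^1\times D^4$ and $k$ $D^3$-bundles over $S^2$. The twisted bundle has $w_2\ne0$ and so does not embed in $\R^5$. Therefore each bundle is $S^2\times D^3$.
\end{proof}

Now fix a finitely presented group $G$ with unsolvable word problem, with generators $g_1,\dots,g_d$ and $n$ relators. Let $F$ be the free group on $y_1,y_2$. The next lemma is the two-generator embedding of [HNN].

\begin{lemma}\label{lem:HNN}
There is a group $E$, generated by two elements $\alpha$ and $\beta$, which contains the free product $G*\langle\alpha\rangle\cong G*\Z$, and in which $g_i=U_i(\alpha,\beta)$ for words $U_i\in[F,F]$.
\end{lemma}

\begin{proof}
Put $g_0=1$ and work in the free product of $G$ with the free group on $\alpha,\delta$. Each of the families $\alpha^{\delta^i}$ and $g_i\delta^{\alpha^i}$, $0\le i\le d$, is a basis of a free subgroup, as one sees by killing $G$. Let $E$ be the HNN extension in which $\beta$ conjugates the first family to the second. Then $\delta=\alpha^\beta$ and $g_i=(\alpha^{\delta^i})^\beta(\delta^{\alpha^i})^{-1}$. The latter is a word in $\alpha,\beta$ with both exponent sums zero.
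\end{proof}

For a word $w$ in the $g_i$, let $\tilde w\in[F,F]$ be the result of substituting $U_i$ for $g_i$. Let $\rho_1,\dots,\rho_n\in[F,F]$ be the words obtained in this way from the relators of $G$. Then $\rho_j(\alpha,\beta)=1$ in $E$, and if $w=1$ in $G$ then $\tilde w\in\nc{\rho_1,\dots,\rho_n}$.

Choose a prime $p>\max(n,3)$ with $p\equiv3\pmod 4$. The group of units mod $p^2$ is cyclic of order $p(p-1)$, which is twice an odd number. It is therefore the product of $\{\pm1\}$ and a cyclic group of odd order. Let $r>1$ be an integer generating the latter, and put $D=\{\pm r^e : e\ge0\}\subset\Z$. Then:
\begin{itemize}
\item[(a)] every integer prime to $p$ is congruent mod $p^2$ to an element of $D$;
\item[(b)] no power of $r$ is congruent to $-1$ mod $p$, since $r$ has odd order;
\item[(c)] $r-1$ is prime to $p$, by (a) and the fact that $p>3$.
\end{itemize}
For $1\le j\le n$, use (a) to choose $j',j''\in D$ with $j'\equiv j$ and $j''\equiv j+p\pmod{p^2}$.

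Let $a,b,x$ be new letters. For $i\in\Z$ write $x_i=x^{a^i}$, and define
\[
u=\rho_1(x_{1'},x_{1''})\cdots\rho_n(x_{n'},x_{n''}),\qquad
v_w=[\,\tilde w(x_1,x_{1+p}),\,x_1\,].
\]
Let $\Gamma$ be the group with presentation
\[
\bigl(a,b,x \ :\ a^b=a^r,\ \ [x,b]=1,\ \ [x,x^a]=1,\ \ a^{p^2}=u\bigr).
\]

\begin{proposition}\label{prop:triv}
The following hold in $\Gamma$.

(1) If $i\not\equiv j\pmod p$ then $x_i$ and $x_j$ commute.

(2) If $w=1$ in $G$ then $v_w=1$.
\end{proposition}

\begin{proof}
(1) The first two relations give $x_i^b=x_{ri}$. Conjugating $[x_0,x_1]=1$ by $b^ea^i$ gives $[x_i,x_{i+r^e}]=1$. So $x_i$ and $x_j$ commute whenever $j-i\in D$. In particular $x=x_0$ commutes with every $x_{j'}$ and $x_{j''}$, and hence with $u=a^{p^2}$. Thus $x_i$ depends only on $i$ mod $p^2$, and (1) follows from (a).

(2) We can now write $u=u_1\cdots u_n$, where $u_j=\rho_j(x_j,x_{j+p})$ lies in $F_j=\langle x_j,x_{j+p}\rangle$. Since $n<p$, the subgroups $F_1,\dots,F_n$ commute with one another by (1). Also $u=a^{p^2}$ commutes with $a$ and $x$, and so with every $x_i$. Hence $F_j$ commutes with $u$ and with every factor of $u$ other than $u_j$. It follows that $u_j$ is central in $F_j$.

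Conjugating by $a^{1-j}$, we find that $\rho_j(x_1,x_{1+p})$ is central in $F_1$ for every $j$. If $w=1$ in $G$ then $\tilde w\in\nc{\rho_1,\dots,\rho_n}$, so $\tilde w(x_1,x_{1+p})$ is central in $F_1$. Therefore $v_w=1$.
\end{proof}

\begin{proposition}\label{prop:nontriv}
The following hold in $\Gamma$.

(1) $\langle x,b\rangle\cong\Z^2$.

(2) If $w\ne1$ in $G$ then $\langle v_w,x\rangle\cong\Z^2$.
\end{proposition}

\begin{proof}
(1) The elements $x$ and $b$ commute, and each has exponent sum zero in every relator.

(2) By Proposition \ref{prop:triv}(1), $v_w$ commutes with $x$. Since $x$ has exponent sum zero in $v_w$, it suffices to show that $v_w$ has infinite order. We do this by mapping $\Gamma$ to a wreath product.

Let $A$ be the group of permutations $i\mapsto\lambda i+\mu$ of $\Z/p^2$ in which $\lambda$ is a power of $r$, acting on the right. Let $E^A$ be the group of functions $A\to E$, and form $E^A\rtimes A$, where $f^\tau(\sigma)=f(\tau\sigma)$. Define $\theta\colon\Z/p^2\to E$ by
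\[
\theta(0)=\alpha,\qquad\theta(p)=\beta,\qquad\theta(i)=1\ \text{ otherwise}.
\]
Define $\xi_i\in E^A$ by $\xi_i(\sigma)=\theta(i\sigma)$, so that $\xi_i^\tau=\xi_{i\tau}$. Send $a$ to $(i\mapsto i+1)$, $b$ to $(i\mapsto ri)$, and $x$ to $\xi_0$. Then $x_i$ is sent to $\xi_i$.

We check the relations of $\Gamma$. The first holds in $A$, and the second holds because $b$ fixes $0$. For each $\sigma\in A$, the points $0\sigma$ and $1\sigma$ differ by a unit, so $\theta$ is trivial on at least one of them. This gives the third relation.

Since $a^{p^2}$ is sent to 1, the fourth relation will follow if
\[
\rho_j\bigl(\theta(j\sigma),\theta((j+p)\sigma)\bigr)=1
\]
for all $j$ and $\sigma$. If either argument is trivial, this holds because $\rho_j\in[F,F]$. Otherwise the pair $(j\sigma,(j+p)\sigma)$ is $(0,p)$ or $(p,0)$. The second case would require $\lambda p\equiv-p\pmod{p^2}$, contrary to (b). In the first case the value is $\rho_j(\alpha,\beta)=1$.

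So we have a homomorphism $\Gamma\to E^A\rtimes A$. The image of $v_w$ lies in $E^A$, and its value at $(i\mapsto i-1)$ is $[\tilde w(\alpha,\beta),\alpha]=[w,\alpha]$. If $w\neq 1$ in $G$, this has infinite order in $G*\langle\alpha\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
By Propositions \ref{prop:triv} and \ref{prop:nontriv}, $v_w=1$ in $\Gamma$ if and only if $w=1$ in $G$.
\end{proof}

To pass from the word problem to triviality we use the trefoil group $B=\langle\mu,\nu : \mu\nu\mu=\nu\mu\nu\rangle$. The element $(\mu\nu)^3=(\mu\nu\mu)^2$ is central in $B$, because $\mu\nu$ and $\mu\nu\mu$ generate $B$.

\begin{lemma}\label{lem:trefoil}
Let $f,h$ be elements of a group $K$ with $\langle f,h\rangle\cong\Z^2$. Then $K$ embeds in the group obtained from it by adding a generator $t$ and the relations $ftf=tft$ and $h=(ft)^3$.
\end{lemma}

\begin{proof}
The representation $\mu\mapsto\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $\nu\mapsto\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ of $B$ sends $(\mu\nu)^3$ to $-I$. So $\mu^i(\mu\nu)^{3j}=1$ implies $i=0$, and then $j=0$ by abelianizing. Hence $\langle\mu,(\mu\nu)^3\rangle\cong\Z^2$, and the new group is the amalgamated product $K*_{\Z^2}B$.
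\end{proof}

Let $P_w$ be the presentation with generators $a,b,x,s,t$ and relations
\[
\begin{array}{lll}
\text{(i)}\ \ a^b=a^r, & \text{(ii)}\ \ [x,x^a]=1, & \text{(iii)}\ \ a^{p^2}=u,\\[4pt]
\text{(iv)}\ \ xsx=sxs, & \text{(v)}\ \ b=(xs)^3, & \\[4pt]
\text{(vi)}\ \ v_wtv_w=tv_wt,\quad & \text{(vii)}\ \ x=(v_wt)^3.\quad &
\end{array}
\]
Relations (iv) and (v) imply $[x,b]=1$, so (i)--(v) imply all the relations of $\Gamma$.

\begin{proposition}\label{prop:Pw}
(1) If $w=1$ in $G$ then replacements transform $P_w$ into
\[
(a,b,x,s,t : a,b,x,s,t,1,1).
\]

(2) If $w\ne1$ in $G$ then $P_w$ presents a non-trivial group.
\end{proposition}

\begin{proof}
(1) By Proposition \ref{prop:triv}(2), relations (i)--(v) imply $v_w=1$. So we may replace, in this order, (vi) by $t=1$, (vii) by $x=1$, (iv) by $s=1$, and (v) by $b=1$. Then (ii) may be replaced by the trivial relator, (i) by $a^{r-1}=1$, and (iii) by $a^{p^2}=1$. By (c), the Euclidean algorithm turns these last two into $a=1$ and a second trivial relator.

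(2) By Proposition \ref{prop:nontriv} we may apply Lemma \ref{lem:trefoil} to $\Gamma$ twice, first with $(f,h)=(x,b)$ and then with $(f,h)=(v_w,x)$. The resulting group contains $\Gamma$, and is presented by $P_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Add $k-2$ trivial relators to $P_w$, compute a thickening, and let $X_w$ be its boundary. If $w=1$ in $G$, then $X_w$ is PL homeomorphic to $\#_k(S^2\times S^2)$ by Proposition \ref{prop:Pw}(1) and Lemma \ref{lem:thick}. If $w\ne1$ in $G$, then $\pi_1(X_w)\ne1$ by Proposition \ref{prop:Pw}(2), so $X_w$ is not homeomorphic to $\#_k(S^2\times S^2)$. A recognition algorithm in either category would therefore solve the word problem in $G$.
\end{proof}

\begin{remark}
The number 2 arises as follows. The group $\Gamma$ has one more relator than generators. Each trefoil group adds one generator and two relators, but the first of them makes $[x,b]=1$ redundant. The size of the presentation of $G$ affects only the lengths of the relators.
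\end{remark}

\section{Unknotting surfaces in $\#_k(S^2\times S^2)$}

Surfaces are closed, connected, PL and locally flat. The \emph{group} of a surface is the fundamental group of its complement. A \emph{standard} surface in a 4-ball is the boundary of a handlebody or a connected sum of standard projective planes. A surface is CAT \emph{unknotted} if a CAT ambient isotopy takes it to a standard surface in a 4-ball, and the CAT \emph{unknotting problem} asks for an algorithm to decide this. In a simply connected 4-manifold, the group of an unknotted surface is $\Z$ if the surface is orientable and $\Z_2$ otherwise. As in [G2, Section 3], our knotted spheres come from killing a normal generator with a 2-handle.

Let $Q_w$ be obtained from $P_w$ by adding a generator $g$, writing $[v_w,g]$ in place of $v_w$ in (vi) and (vii), and adding $k-2$ trivial relators. Let $H_w$ be the group it presents, and let $Q_w^+$ be $Q_w$ with the extra relator $g$.

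Let $W\subset W(Q_w^+)$ be the thickening of $Q_w$ obtained by omitting the last 2-handle. Let $\gamma\subset\partial W$ be the attaching circle of that handle, and let $S_w\subset\partial W(Q_w^+)$ be its belt sphere. The exteriors of $S_w$ and $\gamma$ coincide, so $S_w$ has group $H_w$, with meridian $g$.

\begin{proposition}\label{prop:Qw}
(1) For every $w$, $\partial W(Q_w^+)$ is PL homeomorphic to $\#_k(S^2\times S^2)$.

(2) If $w=1$ in $G$ then $S_w$ bounds a locally flat PL 3-ball.

(3) If $w\ne1$ in $G$ then $H_w/\nc{g^2}$ is not cyclic.
\end{proposition}

\begin{proof}
(1) The relator $g$ implies $[v_w,g]=1$. So the replacements in the proof of Proposition \ref{prop:Pw}(1) can be made in $Q_w^+$, and Lemma \ref{lem:thick} applies.

(2) Here (i)--(v) imply $[v_w,g]=1$, so the same replacements can be made in $Q_w$. By Lemma \ref{lem:thick}, $\partial W\cong(S^1\times S^3)\,\#\,\#_k(S^2\times S^2)$. The circle $\gamma$ generates $\pi_1(\partial W)\cong\Z$, so it is isotopic to $S^1\times\{\mathrm{pt}\}$. Hence there is a 3-sphere in $\partial W$ that meets the attaching region $S^1\times D^3$ in a single fibre. Removing the interior of that fibre leaves a 3-ball whose boundary is parallel to $S_w$.

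(3) Let $K=\Gamma*_{\langle x\rangle}(\langle x\rangle\times\Z_2)$, where $g$ generates $\Z_2$. By Proposition \ref{prop:nontriv}(2), $v_w$ commutes with $x$ and does not lie in $\langle x\rangle$. So $[v_w,g]$ commutes with $x$ and is cyclically reduced of length 4, and therefore $\langle[v_w,g],x\rangle\cong\Z^2$. Two applications of Lemma \ref{lem:trefoil} embed $K$ in a quotient of $H_w/\nc{g^2}$. This quotient contains $\Z^2$, so it is not cyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unknot}]
The homeomorphism in Proposition \ref{prop:Qw}(1) can be found by searching through subdivisions, so we can compute $S_w$ as a 2-sphere in a fixed copy of $\#_k(S^2\times S^2)$. Let $\Sigma_w$ be the connected sum of $S_w$ with a standard surface of the given homeomorphism type. By van Kampen's theorem, its group is $H_w$ in the orientable case and $H_w/\nc{g^2}$ otherwise.

If $w=1$ in $G$, then $\Sigma_w$ is PL unknotted by Proposition \ref{prop:Qw}(2). If $w\ne1$ in $G$, then its group is not cyclic by Proposition \ref{prop:Qw}(3), so it is TOP knotted. An unknotting algorithm in either category would therefore solve the word problem in $G$.
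\end{proof}

\end{document}
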